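\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\meas}{\mathfrak{m}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\BE}{\mathrm{BE}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\dM}{\partial M}
\newcommand{\og}{\overline{g}}
\newcommand{\omu}{\overline{\mu}}
\newcommand{\oB}{\overline{B}}
\newcommand{\eps}{\varepsilon}

\title[A linear construction of the time change]{A linear construction of the time change under the Neumann--Dynkin condition}
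\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bormann and Tewodrose proved that a Riemannian manifold with boundary satisfying a Neumann--Dynkin condition admits a bounded time change with convex boundary and a Bakry--\'Emery lower bound. We give a short proof of the full theorem in which no Schr\"odinger equation is solved. The time change is the logarithm of an affine function of the solution to a linear Neumann problem, up to a small correction that makes it smooth. Local doubling and the local $L^1$ Poincar\'e inequality then follow by classical comparison geometry.
\end{abstract}

\maketitle

\section{Introduction}

Many consequences of a Ricci curvature lower bound survive when the negative part of the curvature is only controlled through its heat potential. This was developed for manifolds without boundary by Rose \cite{Rose}, Carron \cite{Carron}, and Carron, Mondello and Tewodrose \cite{CMT}, among others. Bormann and Tewodrose \cite{BT} recently brought the boundary into the theory.

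Let $(M^n,g)$ be a connected, smooth, metrically complete Riemannian manifold with boundary, $n\ge2$. Write $\mu$ and $\sigma$ for the volume and boundary measures, and $p$ for the Neumann heat kernel. Let $\Ric_-$ and $\II_-$ be the negative parts of the lowest eigenvalues of the Ricci tensor and of the second fundamental form. For a non-negative Radon measure $m$ on $M$, put
\[
k_T(m):=\sup_{x\in M}\int_0^T\!\!\int_M p(s,x,y)\,dm(y)\,ds .
\]

\begin{definition}[Neumann--Dynkin condition, \cite{BT}]
Given $T>0$ and $\gamma\in[0,1/(n-2))$, where $1/0=+\infty$, the condition reads
\begin{equation}\label{eq:ND}\tag{$\mathrm{ND}_{T,\gamma}$}
k_T(\meas)\le\gamma,\qquad \meas:=\Ric_-\,\mu+\II_-\,\sigma .
\end{equation}
\end{definition}

We give new proofs of the two central results of \cite{BT}. The first is \cite[Theorem 1.1]{BT}. In it, $V(x,r):=\mu(B_r(x))$, and $f_B$ is the $\mu$-average of $f$ over $B$.

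\begin{theorem}[Doubling and Poincar\'e]\label{th:DP}
Under \eqref{eq:ND}, there is $c=c(n,\gamma)$ such that for all $x\in M$, $r\in(0,\sqrt T)$ and $f\in\cC^1(M)$,
\[
V(x,r)\le c\,V(x,r/2)\qquad\text{and}\qquad
\int_{B_r(x)}|f-f_{B_r(x)}|\,d\mu\le c\,r\int_{B_r(x)}|df|\,d\mu .
\]
\end{theorem}

It rests on the following main theorem, which is \cite[Theorem 4.1]{BT}. The condition $\BE$, recalled in Section~\ref{sec:BE}, includes convexity of the boundary.

\begin{theorem}[Time change]\label{th:main}
Under \eqref{eq:ND}, there are $K,C>0$ and $N>n$, depending only on $n$ and $\gamma$, and $h\in\cC^\infty(M)$ with $0\le h\le C$, such that $(M,e^{2h}g,e^{2h}\mu)$ has strictly convex boundary and satisfies $\BE(-K/T,N)$. If
\begin{equation}\label{eq:D}\tag{D'}
k_T(\meas)<\frac1{3(n-2)},
\end{equation}
then one may take $K=C=4k_T(\meas)$ and $N=n+4(n-2)^2k_T(\meas)$, with the word ``strictly'' omitted when $k_T(\meas)=0$.
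\end{theorem}

Smoothness of $h$ and strict convexity are small additions to \cite{BT}, where $h$ is $\cC^1$ up to the boundary and $\cC^2$ inside. The applications in \cite{BT} to precompactness, to the spectral gap and to the logarithmic Sobolev constant use the time change only through the statement above, and we do not repeat them.

The proofs known to us follow the scheme of \cite{CMT}. One sets $h=\lambda^{-1}\log\varphi$, where $\varphi$ solves a Schr\"odinger equation with potential $\lambda\meas$, and the work lies in constructing and bounding $\varphi$. In \cite{BT} this takes a form bound for $\meas$, the construction of a Robin Schr\"odinger semigroup, a fixed point argument on an exhaustion, a truncation of the potentials, $L^\infty$ estimates and a Laplace transform. Braun, Rigoni, Rose and Tewodrose \cite{BRRT} treat tamed spaces of finite measure under a smaller bound on $k_T$. They solve the same equation by means of the Feynman--Kac formula and the Miyadera--Voigt perturbation theorem.

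Our observation is that this equation can be bypassed. With $\Delta$ the non-negative Laplacian and $\nu$ the outward normal, all that is required of $\varphi$ is that it lie between two positive constants and satisfy
\[
\Delta\varphi\ge\lambda\,\Ric_-\,\varphi-\mathrm{const}\cdot\varphi,
\qquad \partial_\nu\varphi\ge\lambda\,\II_-\,\varphi .
\]
If $\varphi\le1$, it suffices to have these inequalities \emph{with the factor $\varphi$ deleted from the curvature terms}. The curvature is then a source term and no longer a potential. So we solve
\[
\Delta u+\beta u=\Ric_-,\qquad \partial_\nu u=\II_-,
\]
and take $\varphi=1-\lambda(\sup u-u)$. For a suitable constant $\beta$, the Dynkin condition gives directly the bound $\lambda\sup u<1$ that keeps $\varphi$ away from zero. No perturbed operator, iteration or series of potentials appears. The analytic tools are the Riesz representation theorem and local regularity for the Neumann problem with smooth data.

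The remaining ingredients are not new. The logarithmic substitution comes from \cite{CMT}, and the transformation rule under time change from Sturm \cite{Sturm} and Han and Sturm \cite{HS}. Conformal convexification of the boundary goes back to Wang \cite{Wang}. Bounding a solution of a Schr\"odinger equation in terms of the potential of its coefficient is the idea of Khas'minskii's lemma \cite{Kh}, of which our affine supersolution is an elementary variant. We prove below all the lemmas we need, and use no result of \cite{BT,BRRT,CMT}.

\section{Preliminaries}

Functions in $\cC^\infty(M)$ are smooth up to the boundary, and supports of functions in $\cC^\infty_c(M)$ may meet $\dM$. The interior is $M^\circ$, and $\II(X,Y)=g(\nabla_X\nu,Y)$. Sobolev functions are integrated against $\sigma$ through their traces; only the local trace theorem is needed. We fix $\beta>0$ and set
\[
\eE_\beta(u,\phi):=\int_M\big(\langle du,d\phi\rangle+\beta u\phi\big)\,d\mu .
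\]

\subsection{Neumann heat kernel and resolvent}
By completeness, $\cC_c^\infty(M)$ is dense in $H^1(M)$. Hence the minimal Neumann heat kernel $p$ is the kernel of the semigroup $(P_s)_{s\ge0}$ of the Dirichlet energy on $H^1(M)$. It is positive, symmetric and continuous on $(0,\infty)\times M\times M$, and $\int_Mp(s,x,y)\,d\mu(y)\le1$. For $f\in\cC_c^\infty(M)$, the resolvent
\[
Rf:=\int_0^\infty e^{-\beta s}P_sf\,ds
\]
belongs to $H^1(M)$ and satisfies
\begin{equation}\label{eq:res}
\eE_\beta(Rf,\phi)=\int_Mf\phi\,d\mu\qquad\text{for all }\phi\in H^1(M).
\end{equation}
By dominated convergence $Rf$ is continuous on $M$, so its trace is its restriction to $\dM$. The next estimate is standard, compare \cite[Chapter VI]{Gu}. It is the only point where the heat kernel enters.

\begin{lemma}\label{lem:res}
If $m$ is a non-negative Radon measure with $k_T(m)<\infty$ and $0\le f\in\cC^\infty_c(M)$, then
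\[
\int_MRf\,dm\le\frac{k_T(m)}{1-e^{-\beta T}}\int_Mf\,d\mu .
\]
\end{lemma}

\begin{proof}
Symmetry of $p$ and Tonelli's theorem give $\int_0^T\!\int_MP_sF\,dm\,ds\le k_T(m)\int_MF\,d\mu$ for any Borel $F\ge0$. Apply this to $F=P_{iT}f$, whose integral is at most that of $f$:
\[
\int_MRf\,dm\le\sum_{i\ge0}e^{-i\beta T}\int_0^T\!\!\int_MP_s(P_{iT}f)\,dm\,ds
\le k_T(m)\sum_{i\ge0}e^{-i\beta T}\int_Mf\,d\mu.\qedhere
\]
\end{proof}

\subsection{Elliptic regularity}\label{sec:reg}
We use the following classical local result, see \cite[Theorems 4.16 and 4.18]{McLean}. Let $w\in\cC^\infty(M)$ and $v\in\cC^\infty(\dM)$, and suppose that $u\in H^1_{\mathrm{loc}}(M)$ satisfies
\begin{equation}\label{eq:weak}
\eE_\beta(u,\phi)=\int_M\phi\,w\,d\mu+\int_{\dM}\phi\,v\,d\sigma\qquad\text{for all }\phi\in\cC_c^\infty(M).
\end{equation}
Then $u\in\cC^\infty(M)$, with $\Delta u+\beta u=w$ on $M$ and $\partial_\nu u=v$ on $\dM$.

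\section{Linear Neumann problem}

\begin{proposition}\label{prop:linear}
Let $w\in\cC^\infty(M)$ and $v\in\cC^\infty(\dM)$ be non-negative, and assume that $m:=w\mu+v\sigma$ satisfies $k_T(m)<\infty$. Then there is $u\in\cC^\infty(M)$ with
\[
\Delta u+\beta u=w,\qquad\partial_\nu u=v,\qquad 0\le u\le A:=\frac{k_T(m)}{1-e^{-\beta T}}\,.
\]
\end{proposition}

\begin{proof}
Take $\chi_j\in\cC_c^\infty(M)$ with $0\le\chi_j\le1$, equal to $1$ on any given compact set for large $j$. The Riesz representation theorem gives $u_j\in H^1(M)$ such that
\[
\eE_\beta(u_j,\phi)=\int_M\phi\,\chi_j\,dm\qquad\text{for all }\phi\in H^1(M).
\]
Choose $\phi=Rf$ with $0\le f\in\cC_c^\infty(M)$. By \eqref{eq:res} and Lemma~\ref{lem:res},
\[
0\le\int_Mu_jf\,d\mu=\int_M(Rf)\chi_j\,dm\le A\int_Mf\,d\mu .
\]
Thus $0\le u_j\le A$ almost everywhere, and the same holds for the trace of $u_j$. Choosing next $\phi=\eta^2u_j$ with $\eta\in\cC_c^\infty(M)$, we find
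\[
\eE_\beta(\eta u_j,\eta u_j)=\int_Mu_j^2|d\eta|^2d\mu+\int_M\eta^2u_j\chi_j\,dm
\le A^2\int_M|d\eta|^2d\mu+A\int_M\eta^2dm .
\]
A subsequence therefore converges weakly in $H^1_{\mathrm{loc}}(M)$. Its limit $u$ satisfies $0\le u\le A$ and \eqref{eq:weak}, and Section~\ref{sec:reg} applies.
\end{proof}

The functions $\Ric_-$ and $\II_-$ are continuous but need not be smooth. Since we only want inequalities, this is easily repaired.

\begin{corollary}\label{cor:u}
For every $a>k_T(\meas)/(1-e^{-\beta T})$ there is $u\in\cC^\infty(M)$ with
\begin{equation}\label{eq:u}
\Delta u+\beta u\ge\Ric_-,\qquad\partial_\nu u>\II_-,\qquad0\le u\le a .
\end{equation}
\end{corollary}

\begin{proof}
Let $2\eps:=a-k_T(\meas)/(1-e^{-\beta T})$. Fix $\rho\in\cC^\infty(M)$ with $\rho=0$ and $\partial_\nu\rho>0$ on $\dM$, and a smooth locally finite partition of unity $(\zeta_j)_{j\ge1}$ with compact supports. Choose $\eps_j>0$ with $\eps_j\big(|\zeta_j\rho|+\beta^{-1}|\Delta(\zeta_j\rho)|\big)\le2^{-j-1}\eps$. Then $b:=\eps+\sum_j\eps_j\zeta_j\rho$ satisfies
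\[
0<b<2\eps,\qquad\Delta b+\beta b>0,\qquad\partial_\nu b>0 .
\]
There are smooth functions $w,v\ge0$ such that
\[
\Ric_--(\Delta b+\beta b)<w\le\Ric_-,\qquad \II_--\partial_\nu b<v\le\II_- .
\]
Indeed, near each point a non-negative constant will do, and the conditions are preserved by partitions of unity. As $w\mu+v\sigma\le\meas$, Proposition~\ref{prop:linear} gives a solution with values in $[0,a-2\eps]$. Adding $b$ to it yields \eqref{eq:u}.
\end{proof}

\section{Bakry--\'Emery via time change}\label{sec:BE}

\subsection{Bakry--\'Emery condition}
Consider a smooth weighted manifold $(M,g,e^{-\psi}\mu)$ and its Laplacian $L=\Delta+\langle d\psi,d\,\cdot\,\rangle$. As in \cite{BT}, it satisfies $\BE(K,N)$ if $\II\ge0$ and
\begin{equation}\label{eq:BE}
\langle dLf,df\rangle-\tfrac12L|df|^2\ge\frac{(Lf)^2}{N}+K|df|^2\qquad\text{for all }f\in\cC_c^\infty(M^\circ).
\end{equation}
For $N>n$ set
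\[
\Ric_N:=\Ric+\nabla^2\psi-\frac{d\psi\otimes d\psi}{N-n}\,.
\]
When $\psi=0$ we also allow $N=n$, with $\Ric_n:=\Ric$. The bound $\Ric_N\ge Kg$ implies \eqref{eq:BE}. Indeed, by Bochner's formula the left-hand side of \eqref{eq:BE} is $|\nabla^2f|^2+(\Ric+\nabla^2\psi)(\nabla f,\nabla f)$, and
\[
|\nabla^2f|^2\ge\frac{(\Delta f)^2}n\ge\frac{(Lf)^2}N-\frac{\langle d\psi,df\rangle^2}{N-n},
\]
the last term being absent when $\psi=0$.

\subsection{Time changes}
For $h\in\cC^\infty(M)$, put $\og:=e^{2h}g$ and $\omu:=e^{2h}\mu$. Then $\omu$ has density $e^{-\psi}$ with respect to the volume measure of $\og$, where $\psi=(n-2)h$. Barred objects refer to $(M,\og,\omu)$ and the others to $g$.

\begin{lemma}\label{lem:rule}
Let $\lambda>n-2$ and $N:=n+(n-2)^2/(\lambda-n+2)$. Then
\[
\overline{\Ric}_N\ge\big(\Delta h-\lambda|dh|^2-\Ric_-\big)\,g,
\qquad
\overline{\II}\ge e^h\big(\partial_\nu h-\II_-\big)\,g|_{T\dM}.
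\]
\end{lemma}

\begin{proof}
The formulas for a conformal change \cite[Theorem 1.159]{Besse} give
\begin{align*}
\overline{\Ric}&=\Ric-(n-2)(\nabla^2h-dh\otimes dh)+\big(\Delta h-(n-2)|dh|^2\big)g,\\
\overline\nabla{}^2h&=\nabla^2h-2\,dh\otimes dh+|dh|^2g,\\
\overline{\II}&=e^h\big(\II+(\partial_\nu h)\,g|_{T\dM}\big).
\end{align*}
The last line proves the second claim. For $n>2$, the first two lines and the choice of $N$ give
\[
\overline{\Ric}_N=\Ric+(\Delta h)g-\lambda\,dh\otimes dh .
\]
For $n=2$ the same identity holds without its last term. Since $0\le dh\otimes dh\le|dh|^2g$, the first claim follows in both cases.
\end{proof}

\subsection{Time change under the Neumann--Dynkin condition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $k:=k_T(\meas)$. Suppose that $a,\lambda,\tau>0$ satisfy
\begin{equation}\label{eq:param}
\lambda>n-2,\qquad\frac{k}{1-e^{-\tau}}<a<\frac1\lambda\,.
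\end{equation}
Let $u$ be given by Corollary~\ref{cor:u} with $\beta=\tau/T$, and define
\[
\varphi:=1-\lambda(a-u),\qquad h:=\frac1\lambda\log\frac{\varphi}{1-\lambda a}\,.
\]
We have $0<1-\lambda a\le\varphi\le1$, so $h$ is smooth and
\begin{equation}\label{eq:h}
0\le h\le\frac1\lambda\log\frac1{1-\lambda a}\le\frac a{1-\lambda a}\,.
\end{equation}
Moreover $u\le a\varphi$, because $a\varphi-u=(a-u)(1-\lambda a)$. From $dh=du/\varphi$ and \eqref{eq:u} we obtain
\[
\Delta h-\lambda|dh|^2=\frac{\Delta u}\varphi\ge\frac{\Ric_--\beta u}{\varphi}\ge\Ric_--\beta a,
\qquad
\partial_\nu h=\frac{\partial_\nu u}\varphi>\II_- .
\]
As $g\le\og$, Lemma~\ref{lem:rule} yields
\begin{equation}\label{eq:concl}
\overline{\Ric}_N\ge-\frac{\tau a}T\,\og,\qquad\overline{\II}>0,\qquad\text{where }N=n+\frac{(n-2)^2}{\lambda-n+2}\,.
\end{equation}
This gives $\BE(-K/T,N)$ with $K=\tau a$. It remains to choose the parameters.

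Under \eqref{eq:ND}, pick $a\in(\gamma,1/(n-2))$, then $\lambda\in(n-2,1/a)$, then $\tau$ so large that $\gamma/(1-e^{-\tau})<a$. These choices depend only on $n$ and $\gamma$, and \eqref{eq:param} holds. If $n=2$ we get $N=2$; since $\psi=0$, \eqref{eq:concl} then holds for every larger $N$ as well.

Assume now \eqref{eq:D}. If $k=0$, then $\meas=0$ by positivity of $p$, and $h=0$ works. Otherwise take
\[
\tau=2,\qquad a=\frac{6k}5,\qquad\lambda=n-2+\frac1{4k}\,.
\]
Then $(1-e^{-2})^{-1}<\frac65$ and $\lambda a<\frac65\big(\frac13+\frac14\big)=\frac7{10}$, so \eqref{eq:param} holds. By \eqref{eq:h} and \eqref{eq:concl}, we have $0\le h\le4k$, $N=n+4(n-2)^2k$ and $\tau a=12k/5\le4k$.
\end{proof}

\begin{remark}
The argument does not require $\dM$ to be non-empty. It therefore also gives the Bakry--\'Emery bound of \cite[Theorem A]{CMT}, with a smooth conformal factor.
\end{remark}

\section{Doubling and Poincar\'e}

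We now deduce Theorem~\ref{th:DP}. Because $\og$ is smooth and its boundary is strictly convex, the classical arguments apply and the theory of $\mathrm{RCD}$ spaces is not needed. We include them for completeness, following \cite[Section 5.6]{SC} for the weak Poincar\'e inequality and \cite{Jerison,HK} for the chaining.

Fix $h,K,N,C$ as in the first part of Theorem~\ref{th:main}. By \eqref{eq:concl}, $\overline{\Ric}_N\ge-(N-1)\kappa^2\og$, where $\kappa:=\sqrt{K/((N-1)T)}$. Writing $\oB$ for open $\og$-balls, we have
\begin{equation}\label{eq:bilip}
\oB_r(x)\subset B_r(x)\subset\oB_{e^Cr}(x),\qquad\mu\le\omu\le e^{2C}\mu .
\end{equation}
Both metrics are complete, so shortest paths exist for each of them.

\begin{lemma}\label{lem:contract}
Let $x\in M^\circ$. For almost every $y$ there is a unique constant speed $\og$-shortest path $\xi_{xy}:[0,1]\to M$ from $x$ to $y$. For $r>0$, $t\in[1/2,1]$ and any Borel $F\ge0$,
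\[
\int_{\oB_r(x)}F(\xi_{xy}(t))\,d\omu(y)\le2^N\cosh^{N-1}(\kappa r/2)\int_{\oB_{tr}(x)}F\,d\omu .
\]
\end{lemma}

\begin{proof}
We first check that a shortest path $\xi$ can meet $\dM$ only at its endpoints. Suppose that $z=\xi(t_0)\in\dM$ with $0<t_0<1$. Extend $\og$ across the boundary near $z$, and let $\delta$ be the signed distance to $\dM$, negative in $M^\circ$. Since $\overline{\II}>0$, the Hessian $e^\delta(\overline\nabla{}^2\delta+d\delta\otimes d\delta)$ of $e^\delta$ is positive definite near $z$. For small $\eps$, the unique minimizing geodesic of the extension between $\xi(t_0\pm\eps)$ thus has $\delta<0$ except possibly at its ends. It lies in $M$, so it coincides with the corresponding piece of $\xi$. This contradicts $\delta(z)=0$.

Shortest paths from $x$ to interior points are therefore geodesics of $M^\circ$. As in the boundaryless case, polar coordinates $(s,\theta)$ at $x$ cover $M$ up to a null set, with $s$ running up to the cut time or the exit time, and the points they cover have a unique shortest path to $x$. Write $\omu=J(s,\theta)\,ds\,d\theta$. Along each ray, $\omega:=\partial_s\log J$ satisfies the weighted Riccati inequality
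\[
\partial_s\omega\le-\frac{\omega^2}{N-1}+(N-1)\kappa^2,\qquad\omega\sim\frac{n-1}s\quad\text{as }s\to0 .
\]
Hence $J(s,\theta)/\sinh^{N-1}(\kappa s)$ is non-increasing in $s$, see \cite{Qian} or \cite[Appendix]{WW}. In particular $J(s,\theta)\le(2\cosh(\kappa s/2))^{N-1}J(ts,\theta)$, and the change of variable $s\mapsto ts$ concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:DP}]
The letter $c$ stands for constants depending only on $n$ and $\gamma$. All radii below are at most $c\sqrt T$, so the constant in Lemma~\ref{lem:contract} is of this kind.

\smallskip
\textbf{Step 1: doubling.} With $F=1$ and $t=1/2$, the lemma gives doubling of $\omu$ on $\og$-balls centered in $M^\circ$. Given $x\in M$ and $r\le4\sqrt T$, choose $x'\in M^\circ\cap B_{r/4}(x)$. Then $B_r(x)\subset\oB_{2e^Cr}(x')$ and $\oB_{r/4}(x')\subset B_{r/2}(x)$. A bounded number of doublings and \eqref{eq:bilip} give $V(x,r)\le c\,V(x,r/2)$.

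\smallskip
\textbf{Step 2: weak Poincar\'e inequality.} Let $B=B_r(z)$ with $r<\sqrt T$, and put $\Lambda:=1+2e^C$. For $x\in B$ we have $B\subset\oB_{2e^Cr}(x)\subset B_{\Lambda r}(z)$. Since $|df|_{\og}\le|df|$, for almost all $x,y\in B$,
\[
|f(x)-f(y)|\le2e^Cr\int_{1/2}^1\big(|df|(\xi_{xy}(t))+|df|(\xi_{yx}(t))\big)\,dt .
\]
Integrate over $B\times B$. Apply Lemma~\ref{lem:contract} with center $x$ to the first term and with center $y$ to the second. By \eqref{eq:bilip},
\begin{equation}\label{eq:weakP}
\int_B|f-f_B|\,d\mu\le\frac1{\mu(B)}\int_B\!\int_B|f(x)-f(y)|\,d\mu(x)\,d\mu(y)\le c\,r\int_{B_{\Lambda r}(z)}|df|\,d\mu .
\end{equation}

\smallskip
\textbf{Step 3: removing the dilation.} Let $B=B_r(x)$ with $r<\sqrt T$, and set $t_i:=(1-\frac1{2\Lambda})^i$ and $r_i:=t_ir$ for $i\ge0$. For $y\in B$, let $z_i$ be the point at fraction $t_i$ of a $g$-shortest path from $y$ to $x$, and let $B^i:=B_{r_i/\Lambda}(z_i)$. The ball $B^0=B_{r/\Lambda}(x)$ does not depend on $y$, and the balls $B^i$ shrink to $y$. The triangle inequality gives
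\[
B_{r_i}(z_i)\subset B\cap B_{2r_i}(y),\qquad B_{r_i/(2\Lambda)}(z_{i+1})\subset B^i\cap B^{i+1}.
\]
By Step 1, the sets $B^i$, $B^{i+1}$, $B^i\cap B^{i+1}$ and $B_{2r_i}(y)$ have comparable volumes. Comparing $f_{B^i}$ and $f_{B^{i+1}}$ with $f_{B^i\cap B^{i+1}}$ and using \eqref{eq:weakP}, we get
\[
|f(y)-f_{B^0}|\le c\sum_{i\ge0}\fint_{B^i}|f-f_{B^i}|\,d\mu
\le c\sum_{i\ge0}\frac{r_i}{V(y,2r_i)}\int_{B\cap B_{2r_i}(y)}|df|\,d\mu .
\]
For $z\in B_{2r_i}(y)$, Step 1 gives $V(z,2r_i)\le V(y,4r_i)\le c\,V(y,2r_i)$. Integrating in $y\in B$ and exchanging the integrals, we conclude that
\[
\int_B|f-f_B|\,d\mu\le2\int_B|f-f_{B^0}|\,d\mu\le c\sum_{i\ge0}r_i\int_B|df|\,d\mu=2c\Lambda\,r\int_B|df|\,d\mu.\qedhere
\]
\end{proof}

\end{document}
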